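\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{appendix}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\I}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title{\textbf{Globally regular multi-soliton solutions of the\\ SU(2) self-dual Yang--Mills equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N\ge3$ we construct $N$-soliton solutions of Yang's form of the $\mf{SU}(2)$ self-dual Yang--Mills equation that are real analytic, positive-definite and unimodular on the whole Euclidean space $\mb R^4$. They are given in closed form by a confluent Cauchy matrix and hyperbolic functions. The solitons are BPS monopoles of arbitrary masses lying along pairwise skew lines. The fields have bounded curvature and a finite symmetry group, and they are not of 't~Hooft type. We also classify the $\mf{SU}(2)$ data with skew lines in the scheme that produces them.

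\begin{description}
\item[Keywords:] self-dual Yang--Mills equation, Cauchy matrix, regular solitons, monopoles, ADHM--Nahm construction
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

Self-dual fields are the best understood classical solutions of Yang--Mills theory. On Euclidean space, Yang \cite{Yang} reduced self-duality to one equation for a matrix function $J$,
\begin{equation}\label{SDYM}
(J_{\bar y}J^{-1})_y+(J_{\bar z}J^{-1})_z=0,\qquad (y,z)\in\mb C^2=\mb R^4 .
\end{equation}
A solution of this self-dual Yang--Mills (SDYM) equation gives an $\mf{SU}(\mc N)$ field on the region where it is smooth, Hermitian, positive-definite and of determinant one.

Equation \eqref{SDYM} is integrable, and many solutions have been found by dressing \cite{BZ} and by Darboux transformations \cite{NGO,HH}. Li, Qu, Yi and Zhang \cite{LQYZ} adapted the Cauchy matrix approach \cite{NAH} to it and obtained Hermitian, unimodular $N$-soliton solutions of size two. These are only piecewise definite. Already the one-soliton solution has a pole along a hyperplane and is negative-definite on one side of it. The extension to $\mf{SU}(\mc N)$ \cite{LQZ} leaves positivity to a case by case analysis. Other signatures are treated in \cite{LZ}, and regular unitary solitons are available in split signature \cite{McL}. Recently Li \cite{Li} obtained complex solitons for arbitrary Grassmannian points, away from the zeros of a $\tau$-function, and recovered the instantons of \cite{ADHM} from a Darboux transformation.

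Regular Euclidean fields built from exponential functions are known from other sources. The BPS monopole \cite{PS,Nahm} is invariant under translations along a line, and calorons \cite{HS,KvB,BvB} are periodic. Infinite superpositions can be formed in the Corrigan--Fairlie--'t~Hooft--Wilczek (CFtHW) ansatz \cite{CF,JNR}, which is linear in a harmonic function; see \cite{Chak}. The explicit regular nonabelian fields of infinite action that we know of either have an infinite symmetry group or come from this ansatz.

In this paper we construct explicit multi-soliton solutions of \eqref{SDYM} that are regular and positive-definite on all of $\mb R^4$, and we prove that they belong to neither class. The tool is the construction of Atiyah, Drinfeld, Hitchin and Manin (ADHM) \cite{ADHM} in Nahm's operator form \cite{Nahm,CG}. The closest precedent is the use of piecewise constant Nahm data for calorons \cite{KvB,BvB}, where all constituent monopoles are parallel. The new ingredient is to give each Nahm interval its own direction in $\mb R^4$ and to couple the intervals by a balancing condition at their ends.

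The plan is as follows. Sec.~\ref{sec-2} recalls how Yang's matrix arises from a holomorphic frame. Sec.~\ref{sec-3} sets up the scheme and proves regularity. In Sec.~\ref{sec-4} we solve the balancing condition for $\mf{SU}(2)$, give the formula for $J$ (Theorem~\ref{thm2}), describe the fields (Theorem~\ref{thm3}) and classify the data (Theorem~\ref{thm4}). Sec.~\ref{sec-5} contains some remarks. Two proofs and two examples are placed in the appendices.

\section{The SDYM equation: Yang's matrix and holomorphic frames}\label{sec-2}

We write $x=(y,z)$ and $|x|^2=|y|^2+|z|^2$. A bar denotes complex conjugation, $\sigma_1,\sigma_3$ are Pauli matrices, and inner products are antilinear in the first argument. As in \cite{Yang}, a unitary connection $\nabla$ with curvature $F$ is self-dual if
\begin{equation}\label{SD}
F_{yz}=F_{\bar y\bar z}=0,\qquad F_{y\bar y}+F_{z\bar z}=0 .
\end{equation}
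A section $\Phi$ is holomorphic if $\nabla_{\bar y}\Phi=\nabla_{\bar z}\Phi=0$. Local holomorphic frames exist because $F_{\bar y\bar z}=0$. If $J$ is the Gram matrix of such a frame, the connection form in this frame is $J^{-1}\pa J$. The last equation in \eqref{SD} then reads $(J^{-1}J_y)_{\bar y}+(J^{-1}J_z)_{\bar z}=0$, which is equivalent to \eqref{SDYM}. So a global positive-definite solution is obtained from a self-dual field on $\mb R^4$ together with a global holomorphic frame.

The following is the standard ADHM computation \cite{ADHM,CG}.

\begin{lemma}\label{lem1}
Let $\alpha(x),\gamma(x):\mc D\to\mc W$ be bounded operators between Hilbert spaces, with $\alpha$ affine in $(y,z)$ and $\gamma$ affine in $(\bar y,\bar z)$. Assume
\begin{equation}\label{ADHM}
\gamma_{\bar y}=\alpha_z,\quad \gamma_{\bar z}=-\alpha_y,\quad \gamma^\dagger\alpha=0,\quad \alpha^\dagger\alpha=\gamma^\dagger\gamma=R,
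\end{equation}
with $R$ invertible. Suppose the projector $\Pi=1-\alpha R^{-1}\alpha^\dagger-\gamma R^{-1}\gamma^\dagger$ has finite rank. Then $\nabla=\Pi\,d$ is a real analytic self-dual connection on the bundle $E=\operatorname{im}\Pi$, with
\begin{equation}\label{curv}
F=(Y_{yy}-Y_{zz})(dy\wedge d\bar y-dz\wedge d\bar z)+2Y_{yz}\,dy\wedge d\bar z+2Y_{zy}\,dz\wedge d\bar y,
\end{equation}
where $Y_{ab}=\Pi\alpha_aR^{-1}\alpha_b^\dagger\Pi$. If $w(x)\in\mc W$ is holomorphic and $\gamma^\dagger w=0$, then $\Pi w$ is a holomorphic section and $\|\Pi w\|=\min_f\|w+\alpha f\|$.
\end{lemma}

\begin{proof}
Since $\Pi\alpha=\Pi\gamma=0$, we have
\[
F=\Pi\,d\Pi\wedge d\Pi\,\Pi=\Pi\,(d\alpha\,R^{-1}\wedge d\alpha^\dagger+d\gamma\,R^{-1}\wedge d\gamma^\dagger)\,\Pi .
\]
Inserting $d\alpha=\alpha_ydy+\alpha_zdz$ and $d\gamma=\alpha_zd\bar y-\alpha_yd\bar z$ gives \eqref{curv}, and hence \eqref{SD}. If $\gamma^\dagger w=0$, then $\Pi w=w+\alpha f$ with $f=-R^{-1}\alpha^\dagger w$. This $f$ is the minimizer, and $\Pi\bar\pa(w+\alpha f)=\Pi\alpha\bar\pa f=0$.
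\end{proof}

\section{A matrix scheme for regular solutions of the SDYM equation}\label{sec-3}

Take pairwise disjoint lines $\ell_1,\dots,\ell_N$ in $\mb R^4$ and masses $\mu_1,\dots,\mu_N>0$. Let $\ell_j$ pass through $(y_j,z_j)$ with unit direction $(e_j,d_j)\in\mb C^2$, and put
\begin{equation}\label{ub}
u_j=t_j+\I p_j=\bar e_j(y-y_j)+\bar d_j(z-z_j),\qquad b_j=d_j(y-y_j)-e_j(z-z_j),
\end{equation}
with $t_j,p_j$ real. Then $t_j$ is arc length along $\ell_j$, and $r_j=(p_j^2+|b_j|^2)^{1/2}$ is the distance to $\ell_j$. We write $X_j=(p_j,b_j)$. This is an affine map $\mb R^4\to\mb R^3$ with zero set $\ell_j$, so no two of the $X_j$ are proportional.

For $f=(f_j)\in\bigoplus_jH^1(0,\mu_j)$ define the boundary vector $\hat f\in(\mb C^2)^N$ and $N$ Hermitian forms by
\[
\hat f_j=(f_j(0),f_j(\mu_j))^T,\qquad [g,f]_j=\hat g_j^\dagger\sigma_3\hat f_j .
\]
We use the same brackets for vectors in $(\mb C^2)^N$. A subspace $D\subset(\mb C^2)^N$ is called \emph{admissible} if
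\begin{itemize}
\item[(A1)] $\sum_jp_j(x)[g,f]_j=\sum_jb_j(x)[g,f]_j=0$ for all $f,g\in D$ and all $x$;
\item[(A2)] no nonzero vector of $D$ is supported in a single block $\mb C^2$.
\end{itemize}
Condition (A1) is the balancing condition. Let $D^\perp$ be the orthogonal complement of $D$ for the form $\sum_j[\,,]_j$. Then (A1) gives $bD\subset D^\perp$, where $b=\diag(b_j\bs I_2)$.

Set $\mc D=\{f:\hat f\in D\}$ with the $H^1$ norm, $\mc W=\bigoplus_jL^2(0,\mu_j)^2$, and
\begin{equation}\label{ag}
(\alpha f)_j=\begin{pmatrix}(\I\pa_s-u_j)f_j\\ b_jf_j\end{pmatrix},\qquad
(\gamma f)_j=\begin{pmatrix}-\bar b_jf_j\\ (\I\pa_s-\bar u_j)f_j\end{pmatrix}.
\end{equation}
For $N=1$ and $D=0$ this is Nahm's construction of the BPS monopole \cite{Nahm}. We denote the curvature of this one-line field for $(\ell_j,\mu_j)$ by $F^{(j)}$. Its norm is a nonzero function of $r_j$ alone.

The scheme does not depend on the choice of coordinates. Write points and directions as quaternions, $\bs x=\bigl(\begin{smallmatrix}y&-\bar z\\ z&\bar y\end{smallmatrix}\bigr)$. On the $j$-th interval $(\alpha,\gamma)=\I\pa_s-\bs e_j^\dagger(\bs x-\bs x_j)$, and $X_j$ represents the traceless part of $\bs e_j^\dagger(\bs x-\bs x_j)$. A rotation of $\mb R^4$ conjugates all these matrices by the same element of $\mf{SU}(2)$, and a dilation rescales the masses. Moving a base point along $\ell_j$ amounts to changing the phase of $f_j(\mu_j)$.

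The exponential functions enter through the matrices
\begin{equation}\label{Lam}
\bs\Lambda_j=\begin{pmatrix}
r_j\coth\mu_jr_j+p_j & -\dfrac{r_j\,\mathrm e^{\I\mu_jt_j}}{\sinh\mu_jr_j}\\[3mm]
-\dfrac{r_j\,\mathrm e^{-\I\mu_jt_j}}{\sinh\mu_jr_j} & r_j\coth\mu_jr_j-p_j
\end{pmatrix},\qquad \det\bs\Lambda_j=|b_j|^2 .
\end{equation}
They are real analytic on $\mb R^4$ and positive-definite where $b_j\neq0$. Below, $c$ and $C$ denote positive constants independent of $x$.

\begin{theorem}\label{thm1}
For admissible $D$, the operators \eqref{ag} define a real analytic self-dual $\mf{SU}(\mc N)$ field on $\mb R^4$, where $\mc N=2(N-\dim D)$, and
\begin{equation}\label{decay}
|F|\le \frac{C}{1+r^2},\qquad r=\min_jr_j .
\end{equation}
Where all $b_j\ne0$, taking the boundary vector of the lower component identifies $E$ with $D^\perp/bD$. The squared norm of a class is the minimum of
\begin{equation}\label{norm}
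\sum_j|b_j|^{-2}\,\hat\psi_j^\dagger\bs\Lambda_j\hat\psi_j
\end{equation}
over its representatives $\hat\psi$.
\end{theorem}

\begin{proof}
The first two relations in \eqref{ADHM} follow from \eqref{ub}. Put
\[
Q=\sum_jQ_j,\qquad Q_j(f)=\int_0^{\mu_j}\bigl(|f_j'+\I t_jf_j|^2+r_j^2|f_j|^2\bigr)ds .
\]
Integration by parts gives $\langle\gamma g,\alpha f\rangle=\I\sum_jb_j[g,f]_j$ and
\begin{equation}\label{parts}
\|(\alpha f)_j\|^2=Q_j(f)+p_j[f,f]_j,\qquad \|(\gamma f)_j\|^2=Q_j(f)-p_j[f,f]_j .
\end{equation}
By (A1) the other two relations in \eqref{ADHM} hold, and $R$ is the operator of the form $Q$.

Next we show that $R$ is invertible. Let $2\delta$ be the least distance between two of the lines. At any $x$ there is an index $j$ such that $r_i\ge\delta$ for all $i\ne j$. For these $i$, the form $Q_i$ controls the $H^1$ norm of $\mathrm e^{\I t_is}f_i$, so $\|f_i\|^2+|\hat f_i|^2\le CQ_i(f)$. By (A2),
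\begin{equation}\label{A2}
|\hat f_j|^2\le C\sum_{i\neq j}|\hat f_i|^2 ,
\end{equation}
and we also have $\|f_j\|^2\le C(|\hat f_j|^2+Q_j(f))$. Together with $Q(f)\ge r^2\|f\|^2$, this gives
\[
Q(f)\ge c(1+r^2)\|f\|_{L^2}^2 .
\]
Hence $Q$ is equivalent to the squared $H^1$ norm at each $x$, and $R$ is invertible. If $\iota:\mc D\to L^2$ is the inclusion, the Green operator $\mc G=\iota R^{-1}\iota^\dagger$ has norm at most $C/(1+r^2)$.

For $D=0$, the fibre of $E$ is the solution space of a first order system of size two on each interval, so it has dimension $2N$. Since $(\alpha,\gamma)$ is injective on $\mc D\oplus\mc D$, passing from $0$ to $D$ lowers this dimension by $2\dim D$. Thus Lemma~\ref{lem1} applies, with rank $\mc N$. For $a=y,z$ we have $\alpha_a=A_a\iota$, where $A_a$ is a constant isometry. Therefore
\begin{equation}\label{Y}
Y_{ab}=\Pi A_a\mc GA_b^\dagger\Pi,
\end{equation}
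which proves \eqref{decay}. The form $\tr F$ is closed and self-dual, so its components are harmonic. They vanish by \eqref{decay} and Liouville's theorem. Hence $\det E$ has a parallel unit section, and the gauge group is $\mf{SU}(\mc N)$.

Finally, another integration by parts shows that
\begin{equation}\label{ker}
\ker\gamma^\dagger=\{(\varphi,\psi):\ \psi\in H^1,\ (\I\pa_s-u_j)\psi_j=b_j\varphi_j,\ \hat\psi\in D^\perp\}.
\end{equation}
If all $b_j\neq0$, then $(\varphi,\psi)=\alpha(b^{-1}\psi)$ with $\alpha$ read as a differential expression. This element lies in $\alpha\mc D$ exactly when $\hat\psi\in bD$, so $E\cong D^\perp/bD$. By \eqref{parts} its squared norm is $\sum_j|b_j|^{-2}(Q_j(\psi)+p_j[\psi,\psi]_j)$. For fixed end values, $Q_j$ is minimized when $\mathrm e^{\I t_js}\psi_j$ is a combination of $\cosh r_js$ and $\sinh r_js$. The minimum is $\hat\psi_j^\dagger(\bs\Lambda_j-p_j\sigma_3)\hat\psi_j$, and this gives \eqref{norm}.
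\end{proof}

\section{Regular solutions to the SU(2) SDYM equation}\label{sec-4}

The gauge group is $\mf{SU}(2)$ when $\dim D=N-1$. We now construct admissible subspaces of this dimension.

\subsection{Solution of the balancing condition}\label{sec-4-1}

Choose $e_1,\dots,e_N$ on the unit circle so that the numbers $\kappa_j=\bar e_j^{\,2}$ are distinct, and let
\begin{equation}\label{lines}
\ell_j=\{(te_j,\kappa_j):t\in\mb R\},\qquad u_j=\bar e_jy,\qquad b_j=\bar e_j-e_jz=e_j(\kappa_j-z).
\end{equation}
These lines are pairwise skew. They are rulings of the M\"obius band $\{(te,\bar e^{\,2}):|e|=1,\ t\in\mb R\}$. Both $p_j$ and $b_j$ are linear in $(e_j,\bar e_j)$, so (A1) becomes the single condition
\begin{equation}\label{bal}
\sum_je_j[g,f]_j=0\qquad(f,g\in D).
\end{equation}

Let $\mc P_k$ be the space of complex homogeneous polynomials of degree $k$ in two variables, with $\mc P_k=0$ for $k<0$. We abbreviate $P(e_j)=P(e_j,\bar e_j)=e_j^kP(1,\kappa_j)$. Put
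\[
\omega_j=\prod_{i\ne j}\frac1{\Imm(\bar e_ie_j)},\qquad \chi(z)=\prod_j(z-\kappa_j).
\]

\begin{lemma}\label{lem2}
Let $k\ge0$. A vector $(h_j)$ satisfies $\sum_jh_jP(e_j)=0$ for all $P\in\mc P_k$ if and only if $h_j=\omega_jA(e_j)$ for some $A\in\mc P_{N-2-k}$.
\end{lemma}

\begin{proof}
Since $\Imm(\bar e_ie_j)=e_ie_j(\kappa_i-\kappa_j)/2\I$, the weight $\omega_j$ is a fixed multiple of $e_j^{2-N}/\chi'(\kappa_j)$. Lagrange's identity $\sum_j\kappa_j^a/\chi'(\kappa_j)=0$ for $0\le a\le N-2$ gives the ``if'' part. Both spaces of vectors have dimension $\max(N-1-k,0)$, so they coincide.
\end{proof}

Write $N-1=n_1+n_2$ with $n_1\ge n_2\ge1$, and choose constant matrices
\begin{equation}\label{G}
\bs G_j=\sqrt{\tfrac{|\omega_j|}2}\;\bs U_j\begin{pmatrix}1&\operatorname{sgn}\omega_j\\ 1&-\operatorname{sgn}\omega_j\end{pmatrix},\qquad \bs U_j\in\mf U(1,1)\ \text{arbitrary}.
\end{equation}
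These are all the solutions of $\bs G_j^\dagger\sigma_3\bs G_j=\omega_j\sigma_1$. Define
\begin{equation}\label{D}
D=\{(\bs G_jP(e_j))_j:\ P\in\mc P_{n_1-1}\oplus\mc P_{n_2-1}\}.
\end{equation}
For two vectors of $D$, the term $e_j[g,f]_j$ is $\omega_j$ times the value at $e_j$ of a polynomial of degree $n_1+n_2-1=N-2$. So \eqref{bal} follows from Lemma~\ref{lem2}. A vector $P$ as in \eqref{D} that vanishes at $N-1$ of the $e_j$ is zero. Hence (A2) holds and $\dim D=N-1$. The same lemma and a dimension count give
\begin{equation}\label{Dperp}
D^\perp=\{(\bs G_jP(e_j))_j:\ P\in\mc P_{n_1}\oplus\mc P_{n_2}\},
\end{equation}
where $P$ is determined by the vector it represents.

\subsection{The formula for Yang's matrix}

Introduce
\[
\bs H_j=\bs G_j\diag(e_j^{n_1},e_j^{n_2}),\qquad \bs K=\diag(\kappa_j\bs I_2),\qquad \bs\Lambda=\diag(\bs\Lambda_j).
\]
Let $\bs H=(\bs h_1,\bs h_2)$ be the $2N\times2$ matrix obtained by stacking the $\bs H_j$, and put
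\[
\bs V=(\bs h_1,\bs K\bs h_1,\dots,\bs K^{n_1-1}\bs h_1,\ \bs h_2,\bs K\bs h_2,\dots,\bs K^{n_2-1}\bs h_2).
\]
This is a confluent Cauchy matrix. It is the solution of the Sylvester equation
\[
\bs K\bs V-\bs V\bs Z=\bs r\bs s^T,\qquad \bs r=(\bs K^{n_1}\bs h_1,\bs K^{n_2}\bs h_2),
\]
where $\bs Z$ consists of two nilpotent lower Jordan blocks of sizes $n_1,n_2$, and the columns of $\bs s$ are the last unit vectors of these blocks. For $\chi(z)\neq0$ define the $2\times2$ master function
\begin{equation}\label{S}
\bs S=\bs W^\dagger\bs\Lambda\bs W-\bs W^\dagger\bs\Lambda\bs V\bs M^{-1}\bs V^\dagger\bs\Lambda\bs W,\qquad
\bs M=\bs V^\dagger\bs\Lambda\bs V,\quad \bs W=(\bs K-z)^{-1}\bs H .
\end{equation}
Here $\bs M$ is positive-definite, because $\bs\Lambda$ is and $\bs V$ has full column rank.

The poles of $\bs S$ are removed with the plane wave factors $\rho_j=\exp(\I\mu_j\bar e_jy)$. Let $\bs T(y,z)$ be an entire $2\times2$ matrix with $\det\bs T=\chi(z)$, whose columns $\xi$ satisfy
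\begin{equation}\label{row}
(1,\,-\rho_j(y))\,\bs H_j\,\xi(y,\kappa_j)=0,\qquad j=1,\dots,N .
\end{equation}
An explicit choice is
\begin{equation}\label{T}
\bs T=\bs\Gamma(z)^{-1}\begin{pmatrix}\chi(z)&q\\0&1\end{pmatrix},\qquad
q=\sum_j\rho_j(y)\prod_{i\ne j}\frac{z-\kappa_i}{\kappa_j-\kappa_i},
\end{equation}
where $\bs\Gamma$ is a polynomial matrix with $\det\bs\Gamma=1$ and $\bs\Gamma(\kappa_j)$ proportional to $\bs H_j$. To obtain $\bs\Gamma$, scale each $\bs H_j$ to determinant one and write it as a product of four unipotent matrices, alternately upper and lower triangular. Then interpolate the four off-diagonal entries at the nodes $\kappa_j$.

We can now state the main result.

\begin{theorem}\label{thm2}
Let $N\ge3$, and let $e_j,\mu_j,\bs U_j,n_1,n_2$ be arbitrary as above. Then $\bs T^\dagger\bs S\bs T$ extends to a real analytic, positive-definite Hermitian matrix on all of $\mb R^4$. Its determinant is a constant $\nu^2$ with $\nu>0$. The matrix
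\begin{equation}\label{J}
J=\nu^{-1}\,\bs T^\dagger\bs S\bs T
\end{equation}
has determinant one and solves the SDYM equation \eqref{SDYM} on $\mb R^4$.
\end{theorem}

\begin{proof}
Let $E$ be the rank two bundle given by Theorem~\ref{thm1}. For $w=(\varphi,\psi)\in\ker\gamma^\dagger$, write $\hat\psi_j=\bs G_jP(e_j)$ as in \eqref{Dperp} and set
\[
\ev(w)=P(1,z)\in\mb C^2 .
\]
If $w\in\alpha\mc D$, then $P(e,\bar e)$ is divisible by $\bar e-ez$, so $\ev(w)=0$. The differential equation in \eqref{ker} shows that the boundary values of a smooth section are smooth. Thus $\ev:E\to\mb C^2$ is a smooth bundle map on $\mb R^4$.

Where $\chi(z)\ne0$, this map is an isomorphism. Indeed, the class with value $\xi$ is represented by $\bs H\xi$, and $bD$ is the column space of $(\bs K-z)\bs V$. By \eqref{norm}, the squared norm of this class is
\begin{equation}\label{min}
\min_\eta\,(\bs W\xi+\bs V\eta)^\dagger\bs\Lambda(\bs W\xi+\bs V\eta)=\xi^\dagger\bs S\xi .
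\end{equation}
On the plane $z=\kappa_j$ we have $b_j=0$, so \eqref{ker} gives $\psi_j(0)=\rho_j\psi_j(\mu_j)$. We also have $\hat\psi_j=\bs H_j\ev(w)$ there. Hence the image of $\ev$ on this plane satisfies the $j$-th condition in \eqref{row}.

Conversely, let $\xi$ be an entire vector satisfying \eqref{row}. Write $\bs H_j\xi=(a_j,\tilde a_j)^T$ and define
\[
\psi_j=\mathrm e^{-\I u_js}\Bigl(a_j+\frac{s}{\mu_j}(\rho_j\tilde a_j-a_j)\Bigr),\qquad
\varphi_j=\I\,\mathrm e^{-\I u_js}\,\frac{\rho_j\tilde a_j-a_j}{\mu_jb_j}.
\]
By \eqref{row} the last quotient is entire. So $w=(\varphi,\psi)$ is holomorphic on $\mb C^2$. It has $\hat\psi=\bs H\xi$ and lies in $\ker\gamma^\dagger$. By Lemma~\ref{lem1}, $\Pi w$ is a global holomorphic section, and $\ev(\Pi w)=\xi$. The two columns of $\bs T$ therefore give a pair $\Phi=(\Phi_1,\Phi_2)$ of holomorphic sections with $\ev\Phi=\bs T$.

We claim that $\Phi$ is a frame everywhere. In a local holomorphic frame of $E$, the map $\ev=\bs T\Phi^{-1}$ is holomorphic off the planes $z=\kappa_j$. Being continuous, it is holomorphic across them. We have $\det\ev\cdot\det\Phi=\chi$. The factor $\det\ev$ vanishes on each plane, and $\chi$ has only simple zeros. Hence $\det\Phi$ vanishes nowhere. The Gram matrix of $\Phi$ is thus real analytic and positive-definite on $\mb R^4$, and it solves \eqref{SDYM}. By \eqref{min} it equals $\bs T^\dagger\bs S\bs T$.

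It remains to treat the determinant. Since $\det\bs\Lambda_j=|b_j|^2$, the least eigenvalue of $|b_j|^{-2}\bs\Lambda_j$ is at least $1/\tr\bs\Lambda_j\ge c/(1+|x|)$. For $P$ as in \eqref{Dperp} we have $|P(1,z)|\le C(1+|z|)^{n_1}\max_j|P(e_j)|$. Therefore \eqref{norm} yields
\begin{equation}\label{low}
\bs S\ge c\,(1+|x|)^{-2n_1-1}\bs I_2 .
\end{equation}
Let $h$ be the coefficient of $\Phi_1\wedge\Phi_2$ with respect to a parallel unit section of $\det E$. It is entire and has no zeros, and $|h|^2=|\chi|^2\det\bs S$. By \eqref{low} the entire function $\chi/h$ has polynomial growth, so it is a polynomial. It has the same divisor as $\chi$, and hence $h$ is constant. We take $\nu=|h|$.
\end{proof}

\subsection{Properties of the solutions}

The next lemma shows that \eqref{J} is an $N$-soliton solution. It is proved in Appendix~\ref{A}.

\begin{lemma}\label{lem3}
Let $D$ be admissible with $\dim D=N-1\ge1$, and fix $j$ and $r_0>0$. If $r_j\le r_0$ and $L=\min_{i\ne j}r_i\ge1$, then $\bigl||F|-|F^{(j)}|\bigr|\le CL^{-1/2}$.
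\end{lemma}

By a field of \emph{'t~Hooft type} we mean one that, off a closed discrete set, is gauge equivalent to the CFtHW potential
\begin{equation}\label{tH}
B_{\bar y}=\frac1{2h}\begin{pmatrix}h_{\bar y}&2h_z\\0&-h_{\bar y}\end{pmatrix},\quad
B_{\bar z}=\frac1{2h}\begin{pmatrix}h_{\bar z}&-2h_y\\0&-h_{\bar z}\end{pmatrix},\quad
B_y=-B_{\bar y}^\dagger,\quad B_z=-B_{\bar z}^\dagger .
\end{equation}
Here $\nabla=d+B$, and $h$ is positive and harmonic off that set. This class contains the solutions of \cite{JNR,HS} and all convergent superpositions of them with a closed discrete set of poles.

\begin{theorem}\label{thm3}
Each field of Theorem~\ref{thm2} has the following properties.
\begin{itemize}
\item[(a)] Its curvature obeys \eqref{decay}. At both ends of $\ell_j$, its action density converges to that of a BPS monopole of mass $\mu_j$ centred on $\ell_j$.
\item[(b)] It is irreducible, and only finitely many conformal transformations preserve $|F|^2d^4x$. In particular, it is neither periodic nor a symmetry reduction.
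\item[(c)] It is not of 't~Hooft type.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The lines are not parallel, so $L\to\infty$ along $\ell_j$. Apply Theorem~\ref{thm1} and Lemma~\ref{lem3}.

(b) The curvature of a reducible field has harmonic components in a suitable gauge. It would vanish by \eqref{decay}, contrary to (a).

By (a), $\infty$ is the only point of $S^4$ all of whose neighbourhoods carry infinite action. A conformal symmetry therefore fixes $\infty$ and is a similarity. Since $0<\sup|F|<\infty$, it is an isometry. Along the image of $\ell_j$ the density tends to a nonzero radial profile, so by \eqref{decay} this image is parallel to some $\ell_i$. The two lines coincide, because a nonzero function on $\mb R^3$ that tends to zero at infinity cannot be radial about two different points. Thus the symmetries permute the lines. An isometry preserving both $\ell_1$ and $\ell_2$ fixes their common perpendicular. It acts by signs on their two directions and on the normal to the hyperplane they span. There are finitely many such isometries.

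(c) Suppose the field has the form \eqref{tH}. Then $\Phi=(h^{-1/2},0)^T$ is a nonzero holomorphic section, and it extends to $\mb C^2$ by Hartogs' theorem. The function $h$ extends to a positive superharmonic function on $\mb R^4$. Comparison with $|x|^{-2}$ gives $h\ge c(1+|x|)^{-2}$, so $|\Phi|^2\le C(1+|x|)^2$.

The entire vector $\xi=\ev\Phi$ satisfies \eqref{row}. By \eqref{min} and \eqref{low}, $|\xi|^2\le C(1+|x|)^{2n_1+3}$. So $\xi$ is a polynomial of degree at most $n_1+1$. Since $\rho_j$ is not a rational function of $y$, condition \eqref{row} forces $\xi(y,\kappa_j)=0$ for each $j$. Hence $\chi$ divides $\xi$. But $\deg\chi=n_1+n_2+1>n_1+1$. So $\xi=0$ and $\Phi=0$, a contradiction.
\end{proof}

By (a), the lines and the masses can be read off from the action density. Different choices therefore give gauge inequivalent fields.

The M\"obius band may look like a special choice. The last theorem, proved in Appendix~\ref{B}, shows that it is forced.

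\begin{theorem}\label{thm4}
Let $\ell_1,\dots,\ell_N$ be any pairwise skew lines in $\mb R^4$, $N\ge2$, and let $D$ be admissible with $\dim D=N-1$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] Each form $[\,,]_j$ vanishes identically on $D$.
\item[(ii)] $N\ge3$, and after an orientation-preserving similarity of $\mb R^4$ the lines and $D$ are given by \eqref{lines}, \eqref{G} and \eqref{D}.
\end{itemize}
\end{theorem}

In case (i), the domain $\mc D$ is defined by a quasi-periodic condition on each interval and one further linear relation. Fourier expansion turns this into the ADHM data of the Jackiw--Nohl--Rebbi ansatz \cite{JNR}, with equally spaced poles on each line. So Theorem~\ref{thm2} gives all the remaining $\mf{SU}(2)$ solutions of the scheme with skew lines.

\section{Concluding remarks}\label{sec-5}

We have obtained closed-form $N$-soliton solutions of Yang's equation that meet all the requirements of an $\mf{SU}(2)$ gauge field on the whole of $\mb R^4$. Each soliton carries a direction, a mass and a matrix in $\mf U(1,1)$.

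Formula \eqref{S} resembles the master functions of \cite{LQYZ}, but the two families are different, and ours does not contain theirs. In \cite{LQYZ} one inverts $\bs I-\bs M_1^*\bs M_1$, whose determinant can vanish. Here one inverts the Gram matrix $\bs V^\dagger\bs\Lambda\bs V$. The exponents also differ: ours contain the distances $r_j$ and are not linear in the coordinates.

Two further precedents should be mentioned. The interpolation in \eqref{T} is modelled on the description of parallel monopoles by rational maps \cite{Don}. Instantons and boundary conditions on metric graphs were related in \cite{ISU}, where the instantons are Berry connections on a space of boundary conditions. In our scheme the boundary condition is fixed and the operator varies with $x$.

Some questions remain. Theorem~\ref{thm1} covers even $\mc N$ only. Theorem~\ref{thm4} classifies the data of this scheme, not all self-dual fields concentrated along lines. It would be interesting to know which other configurations of skew BPS lines occur when closed formulas are not required.

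\begin{appendices}

\section{Proof of Lemma \ref{lem3}}\label{A}

Let $\mc D_0\subset\mc D$ consist of the functions supported on the $j$-th interval and vanishing at its ends. Let $\mc D_1$ be its $Q$-orthogonal complement in $\mc D$.

For $f\in\mc D_1$, the component $f_j$ minimizes $Q_j$ for its end values. Since $r_j\le r_0$, this gives $Q_j(f)+\|f_j\|^2\le C|\hat f_j|^2$. For $i\ne j$ we have $\|f_i\|^2\le Q_i(f)/L^2$ and
\[
|\hat f_i|^2\le C\bigl(\|f_i\|^2+\|f_i\|\,\|f_i'+\I t_if_i\|\bigr)\le CQ_i(f)/L .
\]
With \eqref{A2} and \eqref{parts} we obtain
\begin{equation}\label{small}
\|f\|^2_{L^2}+\|(\alpha f)_j\|^2+\|(\gamma f)_j\|^2\le CQ(f)/L\qquad(f\in\mc D_1).
\end{equation}

The Green operator splits as $\mc G=\mc G_0+\mc G_1$ along $\mc D_0\oplus\mc D_1$. Here $\mc G_0$ is the uniformly bounded Green operator of the one-line field, and $\|\mc G_1\|\le C/L$ by \eqref{small}.

Let $\Pi_0$ be the projector of the one-line field, extended by zero to $\mc W$. Its range is supported on the $j$-th interval and is orthogonal to $\alpha\mc D_0+\gamma\mc D_0$. The range of $1-\Pi$ is the orthogonal sum of the latter space and $\alpha\mc D_1+\gamma\mc D_1$. By \eqref{small}, a unit vector in $\alpha\mc D_1+\gamma\mc D_1$ has $j$-th component of norm at most $CL^{-1/2}$. Hence $\|(1-\Pi)\Pi_0\|\le CL^{-1/2}$. Both projectors have rank two, so $\|\Pi-\Pi_0\|\le CL^{-1/2}$.

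By \eqref{Y}, the operators $Y_{ab}$ of the two fields differ by $O(L^{-1/2})$ in norm. These differences have rank at most four, so the lemma follows from \eqref{curv}. \qed

\section{Proof of Theorem \ref{thm4}}\label{B}

We use two classical results.
\begin{itemize}
\item The Sylvester--Gallai theorem \cite{BM}: if finitely many points of a real projective space are not all collinear, some line contains exactly two of them.
\item A case of Kronecker's normal form \cite[Ch.~XII]{Gan}: if a subspace $D$ contains no eigenvector of a linear map $\bs K$, then $D$ has a basis made of $\dim(D+\bs KD)-\dim D$ chains $a,\bs Ka,\dots,\bs K^{n-1}a$. This is the normal form of the pencil $\bs K-z:D\to D+\bs KD$, which is injective for every $z$, including $z=\infty$.
\end{itemize}

Condition (A1) and its complex conjugate say that $D$ is isotropic for the form $\beta_\lambda=\sum_j\lambda(X_j)[\,,]_j$, for every real linear functional $\lambda$ on the real span of the $X_j$. Let $I$ be the set of $j$ for which $[\,,]_j$ vanishes on $D$, and let $I'$ be its complement.

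\medskip\noindent\emph{Step 1: one of $I$, $I'$ is empty.} Suppose that neither is. For $j\in I$ the $j$-th block of $D$ lies in a null line. By (A2), the vectors of $D$ supported in $I$ form a space of dimension at most $|I|-1$. So the projection $D'$ of $D$ to the blocks in $I'$ has dimension at least $|I'|$, and it is isotropic for every $\beta_\lambda$.

Choose $\lambda_0$ with all $\lambda_0(X_j)\ne0$. On these blocks $\beta_{\lambda_0}$ has signature $(|I'|,|I'|)$, so $D'$ is its own orthogonal complement. Therefore blockwise multiplication by $\lambda(X_j)/\lambda_0(X_j)$ preserves $D'$. These ratios are distinct for a suitable $\lambda$. Hence $D'$ is the direct sum of its blocks, and each block is isotropic. This contradicts the definition of $I'$.

If $I'$ is empty, we are in case (i). From now on assume that $I$ is empty.

\medskip\noindent\emph{Step 2: the $X_j$ span a plane.} Otherwise the Sylvester--Gallai theorem gives $i\neq k$ such that no other $X_j$ lies in the span of $X_i$ and $X_k$. Choose $\lambda$ with $\lambda(X_j)=0$ exactly for $j=i,k$. The projection of $D$ to the other $N-2$ blocks is isotropic for a form of signature $(N-2,N-2)$. So it has dimension at most $N-2$, and $D$ contains some $f\ne0$ supported in the blocks $i,k$.

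By (A2), $f_i\ne0$. Since $X_i$ and $X_k$ are independent, (A1) gives $[f,g]_i=0$ for all $g\in D$. Thus $f_i$ is null and every $g_i$ is a multiple of it. Then $i\in I$, a contradiction.

\medskip\noindent\emph{Step 3: the lines.} The direction of $\ell_j$ depends linearly on $X_j$, and the lines are not parallel. So their directions span a real plane, which we rotate to the $y$-plane. Now $d_j=0$, and $X_j$ is a real-linear function of $e_j$. By \eqref{ub} there are constants $y_0,z_0,c_0$ with
\[
\Imm(\bar e_jy_j)=\Imm(\bar e_jy_0),\qquad e_jz_j=z_0e_j+c_0\bar e_j .
\]
A translation makes $y_0=z_0=0$. We have $c_0\neq0$ because the lines are disjoint. A rotation of the $z$-plane and a dilation make $c_0=1$. This gives \eqref{lines}.

\medskip\noindent\emph{Step 4: the subspace.} Let $e=\diag(e_j\bs I_2)$. By \eqref{bal}, both $eD$ and $\bar eD$ lie in $D^\perp$. Since $\bs K=e^{-1}\bar e$, we get $\dim(D+\bs KD)\le\dim D^\perp=\dim D+2$. By (A2), $D$ contains no eigenvector of $\bs K$. So $D$ has a basis of at most two chains, of lengths $n_1\ge n_2\ge0$ with $n_1+n_2=N-1$. In other words, $D$ has the form \eqref{D} for some matrices $\bs G_j$, which are not yet constrained.

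By \eqref{bal}, its conjugate and Lemma~\ref{lem2}, whenever $n_a,n_b\ge1$ we have
\[
(\bs G_j^\dagger\sigma_3\bs G_j)_{ab}=\omega_j\Omega_{ab}(e_j),\qquad \Omega_{ab}\in\mc P_{N-1-n_a-n_b}.
\]
If $n_2=0$, then $\Omega_{11}=0$ and all the forms vanish on $D$, which we have excluded. So $n_2\ge1$ and $N\ge3$.

If $n_1=n_2$, the Hermitian matrix $\Omega$ is constant. If $n_1>n_2$, then $\Omega_{11}=0$ and $\Omega_{12}$ is constant. In both cases $\det\Omega$ is a constant, and $\omega_j^2\det\Omega=-|\det\bs G_j|^2$. Suppose it is zero. Then each block of $D$ lies in a line, on which $[\,,]_j$ is nonzero because $I$ is empty. So $D$ is isotropic in a nondegenerate space of dimension $N$. This gives $N-1\le N/2$, which is false. Hence $\det\Omega<0$.

For $n_1=n_2$, a constant change of $P$ now brings $\Omega$ to $\sigma_1$. For $n_1>n_2$, the change $P_1\mapsto\bar\Omega_{12}P_1+\frac12\Omega_{22}P_2$ does so. Thus \eqref{G} holds and we are in case (ii). The two cases exclude each other, since in case (ii) $D$ projects onto each block. \qed

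\section{Examples of solutions}\label{C}

\subsection{One-soliton solution}

The case $N=1$, $D=0$ shows how the poles cancel. Here $\bs S=\bs\Lambda/|b|^2$, and we take $\bs T=\bigl(\begin{smallmatrix}b&\rho\\0&1\end{smallmatrix}\bigr)$ with $\rho=\mathrm e^{\I\mu u}$. Then $J=\bs T^\dagger\bs S\bs T$ has determinant one, and
\[
J_{11}=r\coth\mu r+p>0,\qquad
J_{12}=\frac{\mathrm e^{\I\mu t}}{b}\Bigl((r\coth\mu r+p)\,\mathrm e^{-\mu p}-\frac r{\sinh\mu r}\Bigr).
\]
The bracket is analytic in $(p,r^2)$ and vanishes for $r^2=p^2$, so it is divisible by $|b|^2$. This is the BPS monopole.

\subsection{Three-soliton solution}

Take $n_1=n_2=1$ and $e_j=\exp(2\pi\I j/3)$. Then $\kappa_j=e_j$ and all $\omega_j$ are equal. Choose $\bs U_j=\diag(1,\mathrm e^{\I\delta_j})$ with real $\delta_j$, and absorb the common right factor of the $\bs G_j$ in $\xi$. Let $\tilde{\bs\Lambda}_j$ be \eqref{Lam} with $\mu_jt_j$ replaced by $\mu_jt_j+\delta_j$, where
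\[
t_j+\I p_j=\bar e_jy,\qquad r_j^2=p_j^2+|z-e_j|^2 .
\]
Then
\[
\bs S=\sum_j\frac{\tilde{\bs\Lambda}_j}{|z-e_j|^2}
-\Bigl(\sum_j\frac{\tilde{\bs\Lambda}_j}{\bar z-\bar e_j}\Bigr)
\Bigl(\sum_j\tilde{\bs\Lambda}_j\Bigr)^{-1}
\Bigl(\sum_j\frac{\tilde{\bs\Lambda}_j}{z-e_j}\Bigr),
\]
and we may take
\[
\bs T=\begin{pmatrix}z^3-1&q\\0&1\end{pmatrix},\qquad
q=\frac13\sum_j\mathrm e^{\I(\mu_j\bar e_jy+\delta_j)}\bigl(1+\bar e_jz+\bar e_j^{\,2}z^2\bigr).
\]

Far from the lines, $\tilde{\bs\Lambda}_j$ equals $\diag(r_j+p_j,r_j-p_j)$ up to exponentially small terms. If these terms are dropped, the relation $\sum_jp_j=0$ reduces $\bs S$ to
\[
3\,\diag\Bigl(\prod_j(r_j-p_j)^{-1},\ \prod_j(r_j+p_j)^{-1}\Bigr).
\]
This is the linear superposition of three abelian monopoles with skew world lines, and its determinant is $9/|z^3-1|^2$. Letting $z\to\infty$ at $y=0$ therefore gives $\nu=3$. So
\[
J=\tfrac13\,\bs T^\dagger\bs S\bs T
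\]
is a regular, positive-definite, unimodular solution of \eqref{SDYM} on $\mb R^4$ for all masses $\mu_j>0$ and all phases $\delta_j$.

\end{appendices}

\end{document}
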